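# The exact first-order minimax delay of online network change point detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent Bernoulli networks on $n$ nodes, with edge probabilities at most $\rho$, are monitored under a bound $\alpha$ on the probability of ever raising a false alarm. After time $\Delta$, their mean moves by a matrix of rank at most $r$ and Frobenius norm at least $\kappa=\kappa_0n\rho$. Yu, Madrid Padilla, Wang and Rinaldo (2021) detect this change with a delay of order $rn\rho\log(\Delta/\alpha)/\kappa^2$. We determine the minimax delay, including its constant:
$$
\text{minimax delay}\sim\frac{H}{1-H/\Delta},\qquad H=\frac{vnr}{\kappa^2}\,\sqrt{1-e^{-8L/r^2}}\;\phi^{-1}\!\Big(\frac{4L}{nr}\Big).
$$
Here $v=\max_{p\le\rho}p(1-p)$, $L=\log\{(1+\Delta\kappa_0^2n\rho)/\alpha\}$ and $\phi(x)=x-1/x-2\log x$ for $x\ge1$. No finite delay can be guaranteed if $\Delta<(1-\varepsilon)H$.

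The result holds as $n,L,H\to\infty$, for every rank, unless $r\asymp n$ and $L\asymp n^2$ simultaneously. The lower bound also requires $\kappa_0\log n\to0$. A polynomial-time algorithm that knows none of $r$, $\kappa$ and $\Delta$ attains the formula with $L+\log\log\Delta$ in place of $L$, and this correction is unavoidable.

## 1 Introduction

We consider a stream of independent adjacency matrices $A(1),A(2),\ldots$ whose mean may switch from $\Theta_1$ to $\Theta_2$ after an unknown time $\Delta$. Neither matrix is known. An alarm should follow the switch as closely as possible, and should be unlikely ever to sound if there is no switch.

Yu et al. (2021) introduced this problem for changes of rank $r$ and Frobenius norm $\kappa=\kappa_0n\rho$. Their Theorem 1 gives a polynomial-time procedure with delay at most
$$
C\,\frac{r\log(\Delta/\alpha)}{\kappa_0^2n\rho},\qquad\text{provided that}\quad\Delta\kappa_0^2n\rho>C'r\log(\Delta/\alpha).\tag{1}
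$$
They improve the dependence on $r$ for block models by an NP-hard procedure. Xu, Dubey and Yu (2021) allow missing and dependent data, and their bound keeps the product $r\log(\Delta/\alpha)$. For the related two-sample and offline problems, Ghoshdastidar et al. (2020), Enikeeva and Klopp (2021) and Fan et al. (2025) give minimax rates. We know of no earlier work that identifies the minimax delay to first order.

### 1.1 List of contributions

- We replace the factor $r\log(\Delta/\alpha)$ in both parts of (1) by an explicit factor of order at most
$$\min\{r,\sqrt{\log(\Delta/\alpha)}\}+\log(\Delta/\alpha)/n.$$
The procedure runs in polynomial time and needs no incoherence or homogeneity assumption (Theorem 1).
- We prove a matching lower bound with the same constant. Just below the critical delay, the worst-case probability of detection tends to zero (Theorem 2).
- Together these give the first-order minimax delay and the sharp threshold on the pre-change sample size (Corollary 3). In particular, polynomial time costs nothing to first order for low-rank changes.

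**Notation.** We write $(A,B)=\operatorname{tr}(A^\top B)$, and $\|\cdot\|_{\rm F}$, $\|\cdot\|_{\rm op}$, $\|\cdot\|_\infty$ for the Frobenius, operator and entrywise maximum norms. A real function acts on a symmetric matrix through its eigenvalues. KL is the Kullback–Leibler divergence and kl is its Bernoulli version. The effective size of two samples of sizes $m$ and $b$ is
$$h(m,b)=\frac{mb}{m+b}.$$
Put $\bar\rho=\min\{\rho,1/2\}$, so that $v=\bar\rho(1-\bar\rho)\in[\rho/4,\rho]$. Limits are taken as $n\to\infty$, and all model parameters may depend on $n$. Constants $c,C$ may depend on quantities declared fixed.

## 2 Methods

**Definition 1.** A Bernoulli network with graphon $\Theta$ is a symmetric $n\times n$ matrix $A$ whose entries $A_{ij}$, $i\le j$, are independent $\operatorname{Bernoulli}(\Theta_{ij})$ variables. Networks without self-loops correspond to $\Theta_{ii}=0$.

Our statistic compares a reference sample with a recent sample, batch by batch. It estimates $D=\Theta_2-\Theta_1$ from the earlier batches and bets on that estimate in the next batch. If nothing has changed, the resulting wealth has mean at most one. Markov's inequality then controls false alarms at every level, so no large deviation theory for sparse random matrices is needed.

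The first ingredient turns a guess for one entry of $D$ into a bet.

**Definition 2.** For batch sizes $m$ and $b$, let $h=h(m,b)$ and
$$J(p,q)=m\operatorname{kl}(p\,\|\,\bar p)+b\operatorname{kl}(q\,\|\,\bar p),\qquad\bar p=\frac{mp+bq}{m+b}.$$
For $0<|\hat\delta|\le\rho$, let $(p_1,q_1)$ minimise $J(p,q)-h\hat\delta(q-p)/v$ over $[0,\rho]^2$. Define $J_{\hat\delta}$ to be the affine function tangent to $J$ at $(p_1,q_1)$. Put $J_0=0$.

Evaluated at the two sample means, $\exp(J_{\hat\delta})$ is the two-sample e-variable of Turner, Ly and Grünwald (2021) for the alternative $(p_1,q_1)$. Our choice of $(p_1,q_1)$ makes it earn at least as much as the corresponding Gaussian bet with variance $v$, however sparse the data are (Lemma 4).

The second ingredient is a family of spectral estimators.

**Definition 3.** Fix a $C^1$ function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For an integer $K\ge2$ and $x\in[0,1)$, let
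$$
f_x(y)=\frac{y}{(1+x)^2-x\min\{y^2,4\}},\qquad f_{\rm out}(y)=\operatorname{sign}(y)\,\chi\big(K(|y|-2)\big)\sqrt{(y^2-4)_+}.
$$
The dictionary $\mathcal F_K$ contains $0$ and $f_{\rm out}$, each with weight $\pi=1/4$. It also contains $(a/n)f_x$, with weight $\pi=1/\{2Ka(a+1)\}$, for $a\in\{1,\ldots,n\}$ and $x\in\{0,1/K,\ldots,1-1/K\}$. The weights sum to at most one.

The function $f_{\rm out}$ is a smoothed symmetric version of the optimal shrinker of outlying singular values (Shabalin and Nobel, 2013; Gavish and Donoho, 2017). The functions $f_x$ use the bulk of the spectrum. On $[-2,2]$ they are proportional to the odd part of the derivative of the logarithmic test function in Jung, Chung and Lee (2020).

---

**Algorithm 1 (two-sample wealth).**

**Input:** $\rho$, $K$, reference batches $0,\ldots,K$ of size $m\ge2$ with means $\bar A'_k$, and recent batches $0,\ldots,K$ of size $b\ge2$ with means $\bar A_k$. Put $h=h(m,b)$.

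1. Use batch $0$ to compute
$$\hat V_i=\frac h{nv}\sum_{j=1}^n\Big\{\frac{\bar A'_{0,ij}(1-\bar A'_{0,ij})}{m-1}+\frac{\bar A_{0,ij}(1-\bar A_{0,ij})}{b-1}\Big\},\qquad\zeta_i=1+\frac1K-\min\{\hat V_i,1\}.$$
Draw a symmetric matrix $\Xi$ with entries $\pm(\zeta_i\zeta_j/\sum_l\zeta_l)^{1/2}$, using independent fair signs for $i\le j$.
2. For $k=1,\ldots,K-1$, put
$$Y_k=\sqrt{\frac K{K+1}}\Big\{\sqrt{\frac h{knv}}\sum_{l=1}^k(\bar A_l-\bar A'_l)+\Xi\Big\},\qquad c_k=\sqrt{\frac{Kkh}{(K+1)nv}}.$$
For each $f\in\mathcal F_K$, clip the entries of $f(Y_k)/c_k$ to $[-\rho,\rho]$ and then halve the diagonal. Call the result $\hat D$, and set
$$\mathcal E_k(f)=\exp\Big\{\sum_{i\le j}J_{\hat D_{ij}}(\bar A'_{k+1,ij},\bar A_{k+1,ij})\Big\}.$$

**Output:** $\mathcal E=\prod_{k=1}^{K-1}\sum_{f\in\mathcal F_K}\pi(f)\,\mathcal E_k(f)$.

---

The added noise $\Xi$ equalises the row variances. The noise in $Y_k$ then has a semicircular spectrum, whatever $\Theta_1$ and $\Theta_2$ are.

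The online procedure runs Algorithm 1 over a geometric grid of window lengths, a device also used by Yu et al. (2021). Let $\varpi(j)=4j\log^2(j+1)$, so that $\sum_{j\ge1}1/\varpi(j)\le1$.

---

**Algorithm 2 (online detection).**

**Input:** $\alpha$, $\rho$ and the stream $\{A(t)\}$.

For integers $2\le K\le2+\log n$, $l\ge1$ and $u\ge1$, put $b=\lceil2(1+1/K)^l\rceil$ and $m=\lfloor(u-1)b/(K+1)\rfloor$. If $m\ge2$, do the following at time $t=(u+K+1)b$.

1. Run Algorithm 1 with the first $(K+1)m$ networks as the reference sample and $A(ub+1),\ldots,A(t)$ as the recent sample.
2. Stop if $\mathcal E\ge\varpi(K)\varpi(l)\varpi(u)/\alpha$.

**Output:** the first time $\hat t$ at which the algorithm stops.

---

With stored partial sums, time $t$ costs $O(n^3\log^4n\,\log t)$ operations. This counts an eigendecomposition as $O(n^3)$ operations and each two-variable convex program in Definition 2 as one.

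## 3 Theory

Section 3.1 sets up the model, Sections 3.2 and 3.3 give the upper and lower bounds, and Section 3.4 relates them to earlier results. All proofs are in the Appendices.

### 3.1 Assumptions

**Assumption 1.** The matrices $A(t)$ are independent Bernoulli networks with graphons $\Theta(t)$, where $\sup_t\|\Theta(t)\|_\infty\le\rho\le1$ and $n\rho\ge\log n$.

**Assumption 2 (one change).** For some $\Delta\ge3$, we have $\Theta(t)=\Theta_1$ for $t\le\Delta$ and $\Theta(t)=\Theta_2$ for $t>\Delta$. The matrix $D=\Theta_2-\Theta_1$ has rank at most $r\le n$ and $\|D\|_{\rm F}\ge\kappa=\kappa_0n\rho>0$.

**Assumption 3 (no change).** The graphon $\Theta(t)$ does not depend on $t$.

This is the model of Yu et al. (2021). Assumption 1 is in force throughout, and $\mathcal P(\Delta,\kappa,r)$ denotes the laws that also satisfy Assumption 2.

Let $\phi^{-1}:[0,\infty)\to[1,\infty)$ be the inverse of $\phi(x)=x-1/x-2\log x$. Define
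$$
\psi(\lambda)=\sqrt{1-e^{-8\lambda/r^2}}\;\phi^{-1}\Big(\frac{4\lambda}{nr}\Big),\qquad H(\lambda)=\frac{vnr}{\kappa^2}\,\psi(\lambda).
$$
We will show that $H(\lambda)$ is the effective sample size needed to reject the hypothesis of no change at level $e^{-\lambda}$. The relevant values of $\lambda$ are
$$L=\log\frac{1+\Delta\kappa_0^2n\rho}{\alpha}\qquad\text{and}\qquad L^+=L+\log\log\Delta.$$

The functions $1-e^{-y}$ and $\phi^{-1}(y)$ are nonnegative and concave, and $\phi^{-1}(y)\asymp1+y$. Hence, for $\lambda\ge1$ and $c\ge1$,
$$
H(\lambda)\le H(c\lambda)\le c^{3/2}H(\lambda),\qquad H(\lambda)\asymp\frac{\min\{r,\sqrt\lambda\}+\lambda/n}{\kappa_0^2n\rho}.\tag{2}
$$

Call a sequence $\lambda$ *regular* if $\lambda\to\infty$ and no subsequence has both $r\asymp n$ and $\lambda\asymp n^2$. Every subsequence of a regular sequence has a further subsequence in one of four regimes.

| Regime | Condition | $\kappa^2H(\lambda)/v$ is asymptotic to |
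|---|---|---|
| R1 | $\lambda/r^2\to0$ | $n\sqrt{8\lambda}$ |
| R2 | $\lambda/r^2\to\ell\in(0,\infty)$ and $r=o(n)$ | $nr\sqrt{1-e^{-8\ell}}$ |
| R3 | $\lambda/r^2\to\infty$ and $\lambda/(nr)\to\ell\in[0,\infty)$ | $nr\,\phi^{-1}(4\ell)$ |
| R4 | $\lambda/(nr)\to\infty$ | $4\lambda$ |

Regime R3 also forces $r=o(n)$.

### 3.2 Main results

**Theorem 1.** Let $\hat t$ be the output of Algorithm 2, with $\alpha\in(0,1)$.

(i) For every $n$, $\mathbb P(\hat t<\infty)\le\alpha$ under Assumption 3, and $\mathbb P(\hat t\le\Delta)\le\alpha$ under Assumption 2.

(ii) Let $\lambda$ be either $L^+$ or $\log(\Delta/\alpha)$, and suppose that it is regular. Fix $\varepsilon>0$. If the integers $d$ satisfy $\min\{\Delta,d\}\to\infty$ and
$$\frac{\Delta d}{\Delta+d}\ge(1+\varepsilon)H(\lambda),$$
then $\sup_{P\in\mathcal P(\Delta,\kappa,r)}P(\hat t>\Delta+d)\to0$.

Suppose that $1\ll H(\lambda)\ll\Delta$. The delay is then at most $(1+o(1))H(\lambda)$, and three cases are worth recording.

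- **Small rank.** If $r^2\ll\lambda\ll nr$, the bound is $vnr/\kappa^2$. To first order it depends on neither $\alpha$ nor $\Delta$.
- **Large rank.** If $r^2\gg\lambda$, the bound is $vn\sqrt{8\lambda}/\kappa^2$, which does not depend on the rank.
- **Very small false alarm level.** If $\lambda\gg nr$, the bound is $4v\lambda/\kappa^2$, which is free of the dimension.

By (2), with $\lambda=\log(\Delta/\alpha)$, the bound (1) exceeds $H(\lambda)$ by a factor of order $\min\{\lambda+r\sqrt\lambda,\,nr\}$. This factor always diverges.

### 3.3 A lower bound

Let $\mathcal D_\alpha$ be the set of possibly randomised stopping times $T$ such that $\mathbb P(T<\infty)\le\alpha$ whenever Assumptions 1 and 3 hold.

**Theorem 2.** Suppose that $\kappa_0\log n\to0$. Fix $\varepsilon\in(0,1)$, and let $T\in\mathcal D_\alpha$. Let $\lambda$ be regular with $H(\lambda)\to\infty$, and let the positive integers $d$ satisfy
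$$\frac{\Delta d}{\Delta+d}\le(1-\varepsilon)H(\lambda).$$

(i) If $\lambda=L$, there are $\Delta'\in[\Delta,(1+\varepsilon)\Delta]$ and $P\in\mathcal P(\Delta',\kappa,r)$ such that $P(\Delta'<T\le\Delta'+d)\to0$.

(ii) If $\lambda=L^+$ and $d=O(\Delta)$, there are an integer $\nu\in[1,\Delta]$, a time $\Delta'\in[\nu\Delta,(1+\varepsilon)\nu\Delta]$ and $P\in\mathcal P(\Delta',\kappa/\sqrt\nu,r)$ such that $P(\Delta'<T\le\Delta'+\nu d)\to0$.

The rescaling in (ii) multiplies $H$ by $\nu$ and changes $L^+$ by $O(1)$. A procedure that must work at all these time scales therefore cannot avoid the term $\log\log\Delta$ in Theorem 1.

Fix $0<\beta<1-\limsup\alpha$. Define the minimax delay $d^*$ as the least $d$ for which some $T\in\mathcal D_\alpha$ satisfies
$$P(T>\Delta'+d)\le\beta\qquad\text{for all }\Delta'\in[\Delta,2\Delta]\text{ and }P\in\mathcal P(\Delta',\kappa,r).$$

**Corollary 3.** Suppose that $L$ is regular, $H=H(L)\to\infty$ and $\kappa_0\log n\to0$.

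(i) If $\limsup H/\Delta<1$, then $d^*\sim H/(1-H/\Delta)$. A polynomial-time procedure attains this delay. Algorithm 2 itself attains it if $\log\log\Delta=o(L)$.

(ii) If $\liminf H/\Delta>1$, then $d^*=\infty$ for all large $n$.

### 3.4 Comparisons with existing work

Yu et al. (2021) state the lower bound $c\log(1/\alpha)\max\{1,r^2/n\}/(\kappa_0^2n\rho)$ for the worst-case *expected* delay. Our delay can be of smaller order, for instance when $r=1$, $\alpha\to0$ and $\log(\Delta/\alpha)=o(n)$.

There is no contradiction, because the worst-case expected delay is infinite for every $T\in\mathcal D_\alpha$. Indeed, when all edge probabilities lie in $(0,1)$, the law of the stream is equivalent to the no-change law with graphon $\Theta_2$, so $P(T=\infty)>0$. Their rate is thus not a barrier for delays that hold with high probability.

The bound (1) is non-asymptotic and has failure probability $\alpha$, whereas Theorem 1(ii) has failure probability $o(1)$. Running the two algorithms together, each at level $\alpha/2$, keeps both guarantees.

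The constant comes from the spiked Wigner model. For fixed rank below the spectral threshold, El Alaoui, Krzakala and Jordan (2020) and Jung, Chung and Lee (2020) found the limiting log-likelihood ratio. Leading-order mutual information formulas are given by Lelarge and Miolane (2019) and, for slowly growing rank, by Barbier, Ko and Rahman (2024).

Here the error level vanishes, the rank may grow, the spectrum of the change is arbitrary, and the noise is sparse with unknown unequal variances. The least favourable changes have eigenvalues of nearly equal modulus, split evenly between the two signs.

## 4 Discussions

The minimax delay is governed by the single function $H$. It passes from a Frobenius-norm regime, through a plateau at the spectral threshold, to the classical regime in which the delay is linear in $\log(1/\alpha)$.

Three questions remain open here. We do not determine the constant when $r\asymp n$ and $L\asymp n^2$. We do not prove that Theorem 1 is sharp when $\kappa_0\gtrsim1/\log n$, because our least favourable graphons may then leave $[0,\rho]$. We also do not determine the delay when the probability of a late alarm must be as small as $e^{-cL}$. Finally, Algorithm 2 is designed for first-order optimality, and we make no claim about its performance on small networks.

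# Appendices

Appendix A contains the lemmas and Appendix B proves the results of Section 3.

## A Lemmas

**Lemma 4.** Let $m\bar A'\sim\operatorname{Bin}(m,p)$ and $b\bar A\sim\operatorname{Bin}(b,q)$ be independent. Let $|\hat\delta|\le\rho$, $h=h(m,b)$ and $Z=J_{\hat\delta}(\bar A',\bar A)$.

(i) If $p=q$, then $\mathbb Ee^Z\le1$.

(ii) If $p,q\le\rho$, then $\mathbb EZ\ge\frac h{2v}\{2(q-p)\hat\delta-\hat\delta^2\}$ and $\operatorname{Var}Z\le4h\hat\delta^2/v$.

*Proof.* Assume $\hat\delta\ne0$, and put $\vartheta=h\hat\delta/v$ and $c_0=h\hat\delta^2/(2v)$. The function $J$ is convex. On $[0,\rho]^2$ we have $\operatorname{kl}(p\|p')\ge(p-p')^2/(2v)$, so $J(p,q)\ge h(q-p)^2/(2v)$. The minimum in Definition 2 is therefore at least $-c_0$.

The minimum is negative, because $J$ vanishes to second order at interior points of the diagonal. Hence $p_1\ne q_1$. Neither $p_1$ nor $q_1$ is $0$ or $1$, because the inward derivative of $J$ would be $-\infty$ there. So the tangent exists.

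(i) Let $\bar p_1=(mp_1+bq_1)/(m+b)$. Differentiating $J$ shows that $e^Z$ is the likelihood ratio of $(p_1,q_1)$ against $(\bar p_1,\bar p_1)$. Thus $\mathbb Ee^Z=\eta(p_1)^m\eta(q_1)^b$, where
$$\eta(y)=\frac{py}{\bar p_1}+\frac{(1-p)(1-y)}{1-\bar p_1}.$$
By the AM–GM inequality, this is at most $\eta(\bar p_1)^{m+b}=1$.

(ii) Consider the affine function $U(p,q)=J_{\hat\delta}(p,q)-\vartheta(q-p)$. First-order optimality gives $U\ge-c_0$ on $[0,\rho]^2$, which is the bound on $\mathbb EZ$.

At the centre of the square, $U\le J=0$. Reflecting through the centre gives $U\le c_0$ on the square. Both slopes of $U$ are therefore at most $2c_0/\rho\le|\vartheta|$ in modulus, and those of $J_{\hat\delta}$ are at most $2|\vartheta|$. Hence $\operatorname{Var}Z\le4\vartheta^2v(1/m+1/b)=4h\hat\delta^2/v$. ∎

Call a symmetric random matrix $W$ *balanced* if the following hold.

- The entries $W_{ij}$, $i\le j$, are independent.
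- Each entry is a sum of independent centred variables bounded by $\gamma$, where $\gamma^2\log n\to0$.
- The variances $\sigma_{ij}=\mathbb EW_{ij}^2$ satisfy $\sigma_{ij}\le C/n$ and $\max_i|\sum_j\sigma_{ij}-1|\to0$.

We use the following result of Benaych-Georges, Bordenave and Knowles (2020, Theorem 2.7 and the concentration bound preceding it). Let $W$ be symmetric with independent centred entries on and above the diagonal. Suppose that $\max_i\sum_j\mathbb EW_{ij}^2\le1$, $\mathbb EW_{ij}^2\le C_0/n$ and $|W_{ij}|\le1/q$, where $C_0\ge1$ and $1\le q\le n^{1/10}C_0^{-1/9}$. Then
$$
\mathbb E\|W\|_{\rm op}\le2+C\sqrt{\log n}/q,\qquad\mathbb P\big(\|W\|_{\rm op}\ge\mathbb E\|W\|_{\rm op}+t\big)\le2e^{-cq^2t^2}.\tag{3}
$$

Let $\mu_0$ be the semicircle law on $[-2,2]$. Its transform $g(z)=\int(z-y)^{-1}d\mu_0(y)$ satisfies $g=1/(z-g)$. The probability measure with transform $1/(z-g-\theta)$ is
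$$
\mu_\theta(dy)=\frac{\mu_0(dy)}{1-\theta y+\theta^2}+\mathbb 1\{|\theta|>1\}(1-\theta^{-2})\,\delta_{\theta+1/\theta}(dy),\tag{4}
$$
and it has mean $\theta$. This is the usual limiting spectral measure in the direction of a spike. We write $C_0(\mathbb R)$ for the continuous functions that vanish at infinity.

**Lemma 5.** Let $W$ be balanced.

(i) $\|W\|_{\rm op}\le2+o_P(1)$ and $\|W\|_{\rm F}^2=n+o_P(n)$.

(ii) If $r=o(n)$ and $f\in C_0(\mathbb R)$, then $\mathbb E|\mathbf u^\top f(M+W)\mathbf u-\int f\,d\mu_\theta|\to0$. The convergence is uniform over deterministic symmetric $M$ of rank at most $r$ and unit vectors $\mathbf u$ with $M\mathbf u=\theta\mathbf u$.

*Proof.* **Step 1 (truncation).** We may assume that $\gamma\ge n^{-1/4}$. Bennett's inequality gives
$$\mathbb P(|W_{ij}|>6\gamma)\le2\{e\sigma_{ij}/(6\gamma^2)\}^6=O(n^{-3}).$$
Also $\mathbb EW_{ij}^4\le3\sigma_{ij}^2+\gamma^2\sigma_{ij}=O(1/n)$, so Chebyshev's inequality gives the claim about $\|W\|_{\rm F}$.

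Clip each entry at $\pm6\gamma$ and recentre it. By Cauchy–Schwarz, clipping changes its mean and variance by $O(n^{-2})$. With probability $1-O(1/n)$, the new matrix is within $O(1/n)$ of $W$ in operator norm. For the operator norm and for resolvents, we may therefore assume that $|W_{ij}|\le\gamma'=12\gamma$. After rescaling by $1+o(1)$, the bound (3) with $q=\min\{1/(2\gamma'),n^{1/11}\}$ proves (i).

**Step 2 (variance).** Fix $z$ with $|\operatorname{Im}z|\ge2$, and let $G=(z-M-W)^{-1}$, so that $\|G\|_{\rm op}\le1/2$. For unit vectors $\mathbf u,\mathbf w\in\mathbb C^n$, write $\tilde u=G\mathbf u$ and $\tilde w=G\mathbf w$.

Fix $(i,j)$, and let $B$ be the $0$–$1$ matrix with ones exactly at $(i,j)$ and $(j,i)$. Let $G^\tau$ be the resolvent with $W_{ij}=W_{ji}$ replaced by $\tau\in[-\gamma',\gamma']$. Then $\partial_\tau G^\tau=G^\tau BG^\tau$, and the resolvent identity gives
$$\|G^\tau\mathbf w-\tilde w\|_\infty\le\gamma'(|\tilde w_i|+|\tilde w_j|).\tag{5}$$
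The same holds for $\mathbf u$. Consequently
$$\sup_\tau|\partial_\tau\mathbf u^\top G^\tau\mathbf w|\le|\tilde u_i\tilde w_j|+|\tilde u_j\tilde w_i|+C\gamma'(|\tilde u_i|+|\tilde u_j|)(|\tilde w_i|+|\tilde w_j|).$$
The left side is independent of $W_{ij}$. The squares of the right side sum over $(i,j)$ to at most $C(1+n\gamma'^2)$. By the Efron–Stein inequality,
$$\operatorname{Var}(\mathbf u^\top G\mathbf w)\le C(n^{-1}+\gamma'^2)\to0.$$

**Step 3 (mean).** By (5), $\sup_\tau|\partial_\tau^2(G^\tau\mathbf w)_j|\le C(|\tilde w_i|+|\tilde w_j|)$. A Taylor expansion in $W_{ij}$ therefore gives
$$\mathbb E(W_{ij}\tilde w_j)=\sigma_{ij}\,\mathbb E\big(G_{jj}\tilde w_i+\mathbb 1\{i\ne j\}G_{ij}\tilde w_j\big)+O\big(\gamma'\sigma_{ij}\mathbb E(|\tilde w_i|+|\tilde w_j|)\big).$$
Multiply by $u_i$ and sum over $i$ and $j$. The terms with $G_{ij}$ contribute at most $C\,\mathbb E\|G\|_{\rm F}/n=O(n^{-1/2})$, and the remainders contribute $O(\gamma')$. Hence
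$$\mathbb E\,\mathbf u^\top WG\mathbf w=\mathbb E\,\mathbf u^\top\Sigma G\mathbf w+o(1),\qquad\Sigma=\operatorname{diag}\Big(\sum_j\sigma_{ij}G_{jj}\Big)_{i\le n}.$$

**Step 4 (self-consistency).** Let $\Pi=(z-g-M)^{-1}$. Then $\|\Pi\|_{\rm op}\le1/2$ and $G-\Pi=\Pi(W-g)G$. Put $\Lambda=\sup_{\mathbf u,\mathbf w}\|\mathbf u^\top(G-\Pi)\mathbf w\|_{L^2}$. Steps 2 and 3 give
$$\Lambda\le\tfrac14\max_i\|\Sigma_{ii}-g\|_{L^2}+o(1).$$
The matrix $\Pi-gI$ has rank at most $r$ and norm at most one, so $\sum_j|\Pi_{jj}-g|\le r$. It follows that
$$\|\Sigma_{ii}-g\|_{L^2}\le(1+o(1))\Lambda+Cr/n+o(1).$$
Thus $\Lambda\to0$, uniformly in $M$.

If $M\mathbf u=\theta\mathbf u$, then $\mathbf u^\top\Pi\mathbf u=1/(z-g-\theta)$. This proves (ii) for the functions $y\mapsto(z-y)^{-1}$ with $|\operatorname{Im}z|\ge2$. Their span is dense in $C_0(\mathbb R)$: a finite signed measure that annihilates them has zero Stieltjes transform by analytic continuation, and so vanishes. ∎

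Put $\omega(w)=(w-1)_+^2/w$, with $\omega(0)=0$. This function is convex and nondecreasing, and $\int_1^y\omega(w)w^{-1}dw=\phi(y)$ for $y\ge1$.

**Lemma 6.** Let $W$ be balanced and let $M$ be deterministic and symmetric. Put $Y=M+W$ and $s=\|M\|_{\rm F}^2$.

(i) $(M,Y)=s+O_P(\sqrt{s/n})$ and $\|Y\|_{\rm F}^2=(n+s)(1+o_P(1))$.

Suppose further that $\operatorname{rank}M\le r=o(n)$ and $s=O(r)$.

(ii) For fixed $x\in[0,1)$ with $s\ge xr$,
$$(M,f_x(Y))\ge\frac{xr}{1-x^2}-o_P(r),\qquad\|f_x(Y)\|_{\rm F}^2=\frac n{1-x^2}+o_P(n).$$

(iii) For fixed $K$, we have $\|f_{\rm out}(Y)\|_{\rm F}^2=O_P(r)$ and
$$2(M,f_{\rm out}(Y))-\|f_{\rm out}(Y)\|_{\rm F}^2\ge r\{\omega(s/r)-12/K\}-o_P(r).$$

*Proof.* Part (i) follows from $\mathbb E(M,W)^2\le Cs/n$ and Lemma 5(i).

Let $\theta_1,\ldots,\theta_r$ be the nonzero eigenvalues of $M$, padded with zeros. Then $\sum_i|\theta_i|=O(r)$. Suppose that $f(y)-cy\in C_0(\mathbb R)$ for some $c$. Apply Lemma 5(ii) to this difference and treat the linear part directly. Uniformly in $\tau\in[0,1]$, we get
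$$\mathbb E\Big|(M,f(\tau M+W))-\sum_i\theta_i\int f\,d\mu_{\tau\theta_i}\Big|=o(r).\tag{6}$$

(ii) Let $U_k$ be the orthonormal polynomials of $\mu_0$. On $[-2,2]$ they satisfy $\sum_kt^kU_k(y)=1/(1-ty+t^2)$ for $|t|<1$. Hence $f_x=\sum_{j\ge0}x^jU_{2j+1}$ on $[-2,2]$, and $\int f_x^2d\mu_0=1/(1-x^2)$.

The function $f_x(y)^2-y^2/(1-x)^4$ has compact support. Apply Lemma 5(ii) to it in an eigenbasis of $M$, and use (i). This gives the claim about the norm.

Next, (4) gives $\theta\int f_x\,d\mu_\theta=\Phi(\theta^2)$, where
$$\Phi(w)=\frac w{1-xw}\quad(w\le1),\qquad\Phi(w)=\frac1{w-x}+\frac{w-1/w}{(1-x)^2}\quad(w>1).$$
The function $\Phi$ is continuous, and it is increasing and convex on $[0,1]$. For $w>1$, the inequality $w-x\ge w(1-x)$ gives $\Phi'(w)\ge(1-x)^{-2}=\Phi'(1-)$. So $\Phi$ lies above its tangent at $x$, and
$$\sum_i\Phi(\theta_i^2)\ge r\Phi(x)+\Phi'(x)(s-xr)\ge\frac{xr}{1-x^2}.$$
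Now use (6).

(iii) Put $\chi_i=\chi(K(|\theta_i+1/\theta_i|-2))$ if $|\theta_i|>1$, and $\chi_i=0$ otherwise. By (4) and (6),
$$(M,f_{\rm out}(Y))=\sum_i\chi_i\,\omega(\theta_i^2)+o_P(r).$$
Let $F=f_{\rm out}^2$. Then $F'(y)-2y$ is continuous with compact support. By Lemma 5(i), $\operatorname{tr}F(W)=0$ with probability tending to one. On that event, (4) and (6) give
$$\operatorname{tr}F(Y)=\int_0^1(M,F'(\tau M+W))\,d\tau=\sum_{|\theta_i|>1}F(\theta_i+1/\theta_i)+o_P(r).$$
The last sum equals $\sum_i\chi_i^2\omega(\theta_i^2)\le s$.

If $\chi_i<1$, then $\omega(\theta_i^2)\le(2+2/K)^2-4\le12/K$. By Jensen's inequality,
$$\sum_i(2\chi_i-\chi_i^2)\,\omega(\theta_i^2)\ge r\,\omega(s/r)-12r/K.\qquad∎$$

The last two lemmas serve the lower bound. The first uses the standard tensorisation argument for "less noisy" channels.

**Lemma 7.** Let $(\xi_e)$ be a finite random vector with $|\xi_e|\le\bar\xi$. Suppose that $0<\sigma^2\le(p_0+y)(1-p_0-y)$ whenever $|y|\le\bar\xi$. Given $\xi$, let the variables $B_e\sim\operatorname{Bernoulli}(p_0+\xi_e)$ and $Z_e\sim\mathcal N(\xi_e,\sigma^2)$ all be independent. Then
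$$\mathrm{KL}\big(\operatorname{Law}(B)\,\|\,\operatorname{Bernoulli}(p_0)^\otimes\big)\le\mathrm{KL}\big(\operatorname{Law}(Z)\,\|\,\mathcal N(0,\sigma^2)^\otimes\big).$$

*Proof.* Replace $B_e$ by $Z_e$, together with its reference law, one coordinate at a time. Let $V$ collect the other current coordinates, and put $y=\mathbb E(\xi_e\mid V)$. By the chain rule, it is enough to compare the divergences of coordinate $e$ given $V$. We have
$$\operatorname{kl}(p_0+y\,\|\,p_0)\le\frac{y^2}{2\sigma^2}\le\mathrm{KL}\big(\operatorname{Law}(Z_e\mid V)\,\|\,\mathcal N(0,\sigma^2)\big).$$
The first inequality is Taylor's theorem. The second holds for every law with mean $y$. ∎

From now on, $X$ is an $n\times r$ matrix with independent $\mathcal N(0,1/n)$ entries. Let $S$ be a diagonal sign matrix with $|\operatorname{tr}S|\le1$, and put $N_X=XSX^\top$. If $r=o(n)$, then $\mathbb E\|N_X\|_{\rm F}^2\sim r$. The standard bound on Gaussian singular values also gives, for fixed $\delta>0$ and large $n$,
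$$\mathbb P(\|X^\top X-I\|_{\rm op}>\delta)\le2e^{-cn}.\tag{7}$$

**Lemma 8.** Let $r=o(n)$. Let $Z$ be a GOE matrix, independent of $X$, with variance $1$ off the diagonal and $2$ on it. Put $Y=\sqrt{nx}\,N_X+Z$ and $\mathcal K(x)=\mathrm{KL}(\operatorname{Law}(Y)\|\operatorname{Law}(Z))$.

(i) For any $x$, $\mathcal K(x)\le(1+o(1))nrx/4$.

(ii) If $x\to y<1$, then $\mathcal K(x)\le-\frac{r^2}8\log(1-y^2)+o(r^2)+O(1)$.

(iii) If $x\to y\in[1,\infty)$, then $\mathcal K(x)\le nr\,\phi(y)/4+o(nr)$.

*Proof.* Writing $I$ for mutual information, we have
$$\mathcal K(x)=\frac{nx}4\,\mathbb E\|N_X\|_{\rm F}^2-I(X;Y).\tag{8}$$
This gives (i).

**Part (ii).** Let $X'$ be a draw from the posterior, independent of $X$ given $Y$. Put $\bar N=\mathbb E(N_X\mid Y)$, $\Gamma=\mathbb E(XX^\top\mid Y)$ and $\Omega=X'^\top X$. Define
$$a_1=\mathbb E\|\Gamma\|_{\rm F}^2=\mathbb E\|\Omega\|_{\rm F}^2,\qquad a_2=\mathbb E\|\bar N\|_{\rm F}^2=\mathbb E\operatorname{tr}(\Omega^\top S\Omega S).$$
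The I-MMSE identity (Guo, Shamai and Verdú, 2005) states that $dI/dx=\frac n4\mathbb E\|N_X-\bar N\|_{\rm F}^2$. By (8), $\mathcal K'(x)=na_2/4$.

Regard $Y$ as a function of $X$ with $Z$ fixed. The posterior density of $X'$ with respect to the prior is proportional to $\exp\{\sqrt{nx}\,(Y,N_{X'})/2-nx\|N_{X'}\|_{\rm F}^2/4\}$. Hence, for any polynomial $\varphi$,
$$\frac{\partial}{\partial X_{ik}}\mathbb E\{\varphi(X')\mid Y\}=nx\operatorname{Cov}\big\{\varphi(X'),(N_{X'}XS)_{ik}\big\},$$
where the covariance is over $X'$.

Apply Gaussian integration by parts, $\mathbb E(X,F)=n^{-1}\mathbb E\sum_{i,k}\partial F_{ik}/\partial X_{ik}$, first with $F=\Gamma X$ and then with $F=\bar NXS$. This gives
$$a_1=\frac{r^2}n+x\,\mathbb E\operatorname{tr}(\Omega^\top X'^\top X'S\Omega S)-x\,\mathbb E\operatorname{tr}(\Gamma\bar N^2),$$
$$a_2=\frac{(\operatorname{tr}S)^2}n+x\,\mathbb E\|X'S\Omega\|_{\rm F}^2-x\,\mathbb E\|\bar NX\|_{\rm F}^2.$$
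Both subtracted terms are nonnegative, the first because $\Gamma\succeq0$.

Each of $X$ and $X'$ has the prior law. By (7) and Hölder's inequality, uniformly in $x$,
$$\mathbb E\big\{\|X'^\top X'-I\|_{\rm op}\|\Omega\|_{\rm F}^2\big\}\le\delta a_1+o(1/n).$$
For $x\le1$ we therefore have
$$a_1\le\frac{r^2+o(1)}n+x(a_2+\delta a_1),\qquad a_2\le\frac{1+o(1)}n+x(1+\delta)a_1.$$
If $x^2+2\delta<1$ and $n$ is large, these inequalities imply
$$na_2\le2+\frac{(1+\delta)\,x\,(r^2+2)}{1-x^2-2\delta}.$$
Integrate $\mathcal K'$ from $0$ and let $\delta\downarrow0$.

**Part (iii).** Put $\theta=\sqrt y$ and $\tilde Y=Y/\sqrt n$. We first show that
$$\|\tilde Y\|_{\rm op}\le\theta+1/\theta+o_P(1).\tag{9}$$
On the unit sphere, the increments of $\mathbf u^\top Z\mathbf u$ have variance at most those of $2\mathbf g^\top\mathbf u$, where $\mathbf g\sim\mathcal N(0,I_n)$. Condition on $X$ with $\|X^\top X\|_{\rm op}\le1+o(1)$. Let $q$ be the squared length of the projection of $\mathbf u$ on the column space of $X$. The Sudakov–Fernique inequality bounds the expected top eigenvalue of $\pm\tilde Y$ by
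$$\max_{0\le q\le1}\{\theta q+2\sqrt{1-q}\}+2\sqrt{r/n}+o(1)=\theta+1/\theta+o(1).$$
Gaussian concentration now gives (9).

Fix $\delta>0$. Let $\varphi(t)=(1+\theta^2-\theta t)_++\delta$ and $\Psi_k=\varphi(S_{kk}\tilde Y)$. For any conditional density $\mathsf q$, we have $I(X;Y)\ge\mathbb E\log\{\mathsf q(X\mid Y)/\mathsf p(X)\}$, where $\mathsf p$ is the prior density. Choose $\mathsf q$ so that the columns $X_k$ are independent $\mathcal N(0,(n\Psi_k)^{-1})$. Then
$$I(X;Y)\ge\frac12\sum_{k=1}^r\mathbb E\log\det\Psi_k-\frac n2\sum_{k=1}^r\mathbb E\,X_k^\top(\Psi_k-I)X_k.\tag{10}$$

Since $r=o(n)$, the spectral distribution of $\tilde Y$ tends to $\mu_0$. The function $\log\varphi$ is continuous and bounded below, so
$$\frac1n\mathbb E\log\det\Psi_k\ge\int\log(1+\theta^2-\theta t)\,d\mu_0(t)-o(1)=\log y+\frac1{2y}-o(1).$$
The second sum in (10) is at most
$$(\theta^2+\delta)r-\theta\,\mathbb E(N_X,\tilde Y)+\mathbb E\big\{\|X\|_{\rm F}^2\,(\theta\|\tilde Y\|_{\rm op}-1-\theta^2)_+\big\}=\delta r+o(r).$$
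Here we used $\mathbb E(N_X,\tilde Y)\sim\theta r$, the bound (9), and the bounded moments of $\|\tilde Y\|_{\rm op}$ and $\|X\|_{\rm F}^2/r$. Substitute both estimates into (10), use (8), and let $\delta\downarrow0$. ∎

## B Proofs of main results

We first solve the two-sample problem, in Propositions 9 and 10.

**Proposition 9.** Let $\mathcal E$ be the output of Algorithm 1 on independent networks, with graphon $\Theta_1$ in the reference sample and $\Theta_2$ in the recent sample.

(i) If $\Theta_1=\Theta_2$, then $\mathbb E\mathcal E\le1$.

(ii) Let $\lambda\to\infty$ lie in one of R1–R4, and fix $\varepsilon>0$. The following holds for every sufficiently large fixed $K$. If $\min\{m,b\}\to\infty$ and $Kh(m,b)\ge(1+\varepsilon)H(\lambda)$, then $\mathbb P(\log\mathcal E\ge\lambda)\to1$, uniformly over the graphons allowed by Assumptions 1 and 2.

*Proof.* Condition on $\Xi$ and on batches $0,\ldots,k$. If $\Theta_1=\Theta_2$, then Lemma 4(i) and the independence of the edges show that $\mathcal E_k(f)$ has conditional mean at most one. This proves (i).

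For (ii), take an arbitrary sequence of graphons. Put
$$s=\frac{Kh\|D\|_{\rm F}^2}{nv}\ge(1+\varepsilon)r\psi(\lambda),\qquad M_k=c_kD,\qquad s_k=\|M_k\|_{\rm F}^2=\frac{ks}{K+1}.$$

**Step 1 (the noise is balanced).** Let $V_i=\mathbb E\hat V_i$, which lies in $[0,1]$. The sum $\sum_j\frac b{b-1}\bar A_{0,ij}(1-\bar A_{0,ij})$ is the U-statistic with kernel $\frac12\sum_j\{A_{ij}(t)-A_{ij}(t')\}^2$. It is thus an average, over orderings of the batch, of means over $\lfloor b/2\rfloor$ disjoint pairs.

Each such mean is a multiple of a sum of independent Bernoulli variables with parameters at most $2v$. Jensen's inequality transfers the Chernoff bound to the average. The same applies to the reference batch, so for $\delta\le1$,
$$\mathbb P(|\hat V_i-V_i|>\delta)\le4\exp(-c\delta^2nvh).$$
Since $nvh\ge h\log(n)/4$ and $h\to\infty$, we get $\max_i|\hat V_i-V_i|=o_P(1)$.

Condition on any outcome of batch $0$ for which this maximum is $o(1)$. Then $W=Y_k-M_k$ has independent centred entries with variances at most $C/n$. The variances in row $i$ sum to $\frac K{K+1}(V_i+\zeta_i)=1+o(1)$. Each entry is a sum of independent centred terms bounded by $\max\{(nvh)^{-1/2},\sqrt{C/n}\}$. Hence $W$ is balanced.

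**Step 2 (from estimation to evidence).** Put $n_k=h/(vc_k^2)=(K+1)n/(Kk)$. Clipping moves each entry of the estimate closer to the corresponding entry of $D$. Halving a diagonal guess $\hat\delta$ leaves an expected gain of at least $\frac h{4v}(2D_{ii}\hat\delta-\hat\delta^2)$.

By Lemma 4(ii), given $\Xi$ and the earlier batches, $\log\mathcal E_k(f)$ therefore has mean at least
$$\frac{n_k}4\big\{2(M_k,f(Y_k))-\|f(Y_k)\|_{\rm F}^2\big\}.$$
Its standard deviation is at most $2\sqrt{n_k}\|f(Y_k)\|_{\rm F}\le\lambda^{-1/2}n_k\|f(Y_k)\|_{\rm F}^2+\lambda^{1/2}$. For any deterministic choice of $f$, Chebyshev's inequality gives
$$\log\mathcal E_k(f)\ge\frac{n_k}4\big\{2(M_k,f(Y_k))-(1+o_P(1))\|f(Y_k)\|_{\rm F}^2\big\}-o_P(\lambda).\tag{11}$$

We now choose one $f$ for each $k$. Every choice has $-\log\pi(f)=O(\log\lambda)$, so it suffices to sum (11) over $k$. By passing to subsequences, we may assume that either $s/r\to\infty$ or $s=O(r)$. The first alternative always holds in R4.

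**Step 3 (the case $s/r\to\infty$).** Choose $f_{\rm out}$. With probability tending to one, $\|W\|_{\rm op}\le2+1/K$. Weyl's inequalities then show that $f_{\rm out}(Y_k)$ has rank at most $r$. Since $|f_{\rm out}(y)-y|\le3$, we also have $\|f_{\rm out}(Y_k)-M_k\|_{\rm op}\le6$. Hence $\|f_{\rm out}(Y_k)-M_k\|_{\rm F}^2\le72r=o(s_k)$, and
$$\log\mathcal E\ge\frac{K-1}{4K}\,ns\,(1-o_P(1))-o_P(\lambda).$$
In all four regimes, $nr\psi(\lambda)\ge(4-o(1))\lambda$. The claim follows once $(1+\varepsilon)(K-1)/K>1$.

**Step 4 (R1).** Choose $(a_k/n)f_0$, where
$$a_k=\Big\lceil\frac k{K+1}(1+\varepsilon/2)\sqrt{8\lambda}\Big\rceil.$$
For large $n$ we have $a_k\le s_k$, and $a_k=o(n)$. By Lemma 6(i), the expression in braces in (11) is at least $(1-o_P(1))a_k^2/n$. Summing gives
$$\log\mathcal E\ge\frac{K-1}{K+1}(1+\varepsilon/2)^2\lambda-o_P(\lambda),$$
which suffices for large $K$.

**Step 5 (R2 with $s=O(r)$).** Let $\psi_\infty=\sqrt{1-e^{-8\ell}}$, and fix $y$ with $\psi_\infty<y<\min\{1,(1+\varepsilon)\psi_\infty\}$. Let $x_k$ be the largest multiple of $1/K$ not exceeding $yk/(K+1)$. Choose $(a_k/n)f_{x_k}$ with $a_k=\max\{1,\lceil rx_k\rceil\}$. By Lemma 6(ii),
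$$\frac{\log\mathcal E}{r^2}\ge\sum_{k=1}^{K-1}\frac{K+1}{4Kk}\cdot\frac{x_k^2}{1-x_k^2}-o_P(1).$$
As $K\to\infty$, the sum tends to
$$\frac14\int_0^y\frac x{1-x^2}\,dx=-\frac18\log(1-y^2)>\ell.$$

**Step 6 (R3 with $s=O(r)$).** Fix $y$ with $\phi^{-1}(4\ell)<y<(1+\varepsilon)\phi^{-1}(4\ell)$. Choose $f_{\rm out}$ if $k>(K+1)/y$, and $f=0$ otherwise. By Lemma 6(iii),
$$\frac{\log\mathcal E}{nr}\ge\sum_{(K+1)/y<k<K}\frac{K+1}{4Kk}\Big\{\omega\Big(\frac{yk}{K+1}\Big)-\frac{12}K\Big\}-o_P(1).$$
As $K\to\infty$, the sum tends to $\phi(y)/4>\ell$.

In Steps 3–6, the required size of $K$ depends only on $\varepsilon$, the regime and $\ell$. ∎

**Proposition 10.** Let $\lambda$ be regular with $H(\lambda)\to\infty$. Let $\eta\to0$ with $\kappa_0\log n=o(\eta)$, and let $Q$ be the no-change law with all edge probabilities equal to $p_0=(1-\eta)\bar\rho$. Suppose that $h(\Delta,d)\le(1-\varepsilon)H(\lambda)$ for a fixed $\varepsilon\in(0,1)$.

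Let $\mathcal A$ be an event determined by the first $\Delta+d$ networks and independent randomisation. If $Q(\mathcal A)\le e^{-\lambda}$, then $\inf_{P\in\mathcal P(\Delta,\kappa,r)}P(\mathcal A)\to0$.

*Proof.* **Step 1 (reductions).** We may work along a subsequence in one regime. Decreasing $r$ shrinks the class $\mathcal P$.

In R1, replace $r$ by $\lceil R\sqrt\lambda\rceil$ for a large fixed $R$. This leads to R2 and multiplies $H$, in the limit, by $R\{(1-e^{-8/R^2})/8\}^{1/2}$. That factor tends to one as $R\to\infty$. In R4, replace $r$ by $1$, which multiplies $H$ by $1+o(1)$. After decreasing $\varepsilon$, we are therefore in R2, R3 or R4 with $r=o(n)$.

We may also enlarge $\Delta$ and $d$ by adding networks that $\mathcal A$ ignores. Each added network increases $h=h(\Delta,d)$ by at most one. So we may assume that $h\sim(1-\varepsilon)H(\lambda)$.

**Step 2 (the prior).** Let $D=(1+\eta')\kappa N_X/\sqrt r$, and put
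$$\Theta_1=p_0\mathbf 1\mathbf 1^\top-\frac d{\Delta+d}D,\qquad\Theta_2=p_0\mathbf 1\mathbf 1^\top+\frac\Delta{\Delta+d}D.$$
By (7), $\|N_X\|_{\rm F}^2/r\to1$ in probability. Bernstein's inequality for sub-exponential variables gives $\|N_X\|_\infty\le C\sqrt r\log(n)/n$ with probability tending to one. Hence, if $\eta'\to0$ slowly enough, the event
$$\mathcal G=\{\|D\|_{\rm F}\ge\kappa,\ \|D\|_\infty\le\eta\bar\rho\}$$
has probability tending to one.

On $\mathcal G$, the two graphons define a member of $\mathcal P(\Delta,\kappa,r)$. Let $\bar P$ be the mixture of these laws over $X$ conditioned on $\mathcal G$. We restrict $\bar P$ and $Q$ to the first $\Delta+d$ networks and the auxiliary randomisation.

**Step 3 (the divergence).** Apply Lemma 7 to all edges and times, with $\sigma^2=(1-2\eta)v$. The squared coefficients of $D$ sum over time to $h$. The Gaussian experiment thus has the sufficient statistic $\sqrt{nx}\,N_X+Z'$. Here $Z'$ has independent $\mathcal N(0,1)$ entries on and above the diagonal, and
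$$x=\frac{(1+\eta')^2h\kappa^2}{\sigma^2nr}\sim(1-\varepsilon)\psi(\lambda).$$

Let $\mathcal K_0$ be the divergence of this experiment from pure noise when $X$ is not conditioned on $\mathcal G$. The indicator of $\mathcal G$ carries at most $\log2$ nats. So conditioning on $\mathcal G$ gives a divergence of at most $(\mathcal K_0+\log2)/\mathbb P(\mathcal G)$.

A diagonal observation of variance $1$ is equivalent to two independent observations of variance $2$. By the chain rule and convexity,
$$\mathcal K_0\le\mathcal K(x)+\frac{nx}4\,\mathbb E\sum_i(N_X)_{ii}^2\le\mathcal K(x)+xr.$$
By (2), $xr=O(\sqrt\lambda+\lambda/n)=o(\lambda)$.

In R2 and R3, write $y=\lim x$. Lemma 8 now gives $\mathrm{KL}(\bar P\|Q)\le(c_*+o(1))\lambda$, where
$$c_*=\begin{cases}-\log(1-y^2)/(8\ell)&\text{in R2},\\ \phi(y)/(4\ell)&\text{in R3 with }y>1,\\ 0&\text{in R3 with }y\le1,\\ 1-\varepsilon&\text{in R4}.\end{cases}$$
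In R3 we use Lemma 8(ii) and $r^2=o(\lambda)$ if $y<1$. If $y\ge1$, then $\ell>0$ and we use Lemma 8(iii). In every case $c_*<1$.

**Step 4 (the strong converse).** Suppose that $c_*>0$, and fix $c'\in(0,c_*)$. The table in Section 3.1 shows that $\liminf h/H(c'\lambda)>1$. Apply Proposition 9 with $c'\lambda$ in place of $\lambda$, a large fixed $K$, and batch sizes $\lfloor\Delta/(K+1)\rfloor$ and $\lfloor d/(K+1)\rfloor$. The event $\mathcal B=\{\log\mathcal E\ge c'\lambda\}$ satisfies
$$Q(\mathcal B)\le e^{-c'\lambda},\qquad\bar P(\mathcal B)\to1.$$
If $c_*=0$, take $c'=0$ and let $\mathcal B$ be the whole space.

Put $\varphi=\lambda\max\{\mathbb 1_{\mathcal A},c'\mathbb 1_{\mathcal B}\}$, so that $\mathbb E_Qe^\varphi\le3$. The Donsker–Varadhan inequality gives
$$\lambda\{c'\bar P(\mathcal B)+(1-c')\bar P(\mathcal A)\}\le\mathbb E_{\bar P}\varphi\le\mathrm{KL}(\bar P\|Q)+\log3.$$
Hence $\limsup\bar P(\mathcal A)\le(c_*-c')/(1-c')$. Letting $c'$ approach $c_*$ shows that $\bar P(\mathcal A)\to0$. ∎

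### Proof of Theorem 1

**Step 1 (false alarms).** Under Assumption 3, Proposition 9(i), Markov's inequality and a union bound give
$$\mathbb P(\hat t<\infty)\le\sum_{K,l,u}\frac\alpha{\varpi(K)\varpi(l)\varpi(u)}\le\alpha.$$
The event $\{\hat t\le\Delta\}$ involves only pre-change networks, so (i) follows.

**Step 2 (choice of window).** For (ii), pass to a subsequence in one regime. Choose a fixed integer $R$ with $(1+\varepsilon)R/(R+1)\ge1+\varepsilon/2$, and replace $d$ by $\min\{d,R\Delta\}$. Then $h(\Delta,d)\ge(1+\varepsilon/2)H(\lambda)$.

Fix a large $K$. Take the largest $l$ with $(K+2)b\le d$, and take $u=\lceil\Delta/b\rceil$. Then
$$(u-1)b<\Delta\le ub,\qquad(u+K+1)b\le\Delta+d.$$
So the reference sample precedes the change, the recent sample follows it, and the test takes place by time $\Delta+d$.

For large $n$, we have $Kb\ge(1-4/K)d$ and $Km\ge\{1-(R+2)/K\}\Delta$. Since $h$ is increasing and homogeneous,
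$$Kh(m,b)\ge\{1-(R+4)/K\}\,h(\Delta,d).$$
Fix $\varepsilon'>0$ with $(1+\varepsilon')^{5/2}<1+\varepsilon/2$. If $K$ is large enough, (2) gives $Kh(m,b)\ge(1+\varepsilon')H((1+\varepsilon')\lambda)$. By Proposition 9(ii), $\log\mathcal E\ge(1+\varepsilon')\lambda$ with probability tending to one.

**Step 3 (the threshold).** We have $l=O(\log\Delta)$. By (2), $d\ge H(\lambda)\ge c/(\kappa_0^2n\rho)$, so
$$u\le\min\{\Delta,\ C(1+\Delta\kappa_0^2n\rho)\}.$$
For either choice of $\lambda$, it follows that $\log\{\varpi(K)\varpi(l)\varpi(u)/\alpha\}\le(1+o(1))\lambda$. The algorithm therefore stops by time $\Delta+d$ with probability tending to one. ∎

### Proof of Theorem 2

Let $Q$ be as in Proposition 10, with $\eta=\sqrt{\kappa_0\log n}$. Following Lai (1998), we look for a window that receives little false alarm probability.

**Part (i).** Let $N=1+\lfloor\varepsilon\Delta/d\rfloor$ and $\Delta_j=\Delta+jd$ for $0\le j<N$. Since $\min\{\Delta,d\}\le2h(\Delta,d)\le2H(\lambda)$, the bound (2) gives
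$$N\ge\max\Big\{1,\frac{\varepsilon\Delta}{2H(\lambda)}\Big\}\ge\frac{c\,(1+\Delta\kappa_0^2n\rho)}\lambda.$$
The windows $(\Delta_j,\Delta_j+d]$ are disjoint. Hence some $\Delta'=\Delta_j$ satisfies
$$Q(\Delta'<T\le\Delta'+d)\le\alpha/N\le C\lambda e^{-\lambda}\le e^{-(1-\varepsilon')\lambda},$$
for any fixed $\varepsilon'>0$ and large $n$. If $\varepsilon'$ is small, (2) also gives
$$h(\Delta',d)\le(1-\varepsilon^2)H(\lambda)\le(1-\varepsilon^2/2)\,H((1-\varepsilon')\lambda).$$
Proposition 10 completes the proof.

**Part (ii).** Let $R$ be a fixed integer with $d\le R\Delta$, and let $\nu$ range over the powers of $R+2$ in $[1,\Delta]$. The windows $(\nu\Delta_j,\nu\Delta_j+\nu d]$ lie in $(\nu\Delta,(R+2)\nu\Delta]$. They are therefore disjoint over all pairs $(\nu,j)$, and there are at least $cN\log\Delta$ of them.

Under $Q$, the probability that $T$ falls in one particular such window is thus at most $C\lambda e^{-\lambda}$, now with $\lambda=L^+$. Replacing $(\Delta_j,d,\kappa)$ by $(\nu\Delta_j,\nu d,\kappa/\sqrt\nu)$ multiplies both $h$ and $H$ by $\nu$. Proposition 10 applies as in (i). ∎

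### Proof of Corollary 3

Every $T\in\mathcal D_\alpha$ satisfies $P(T\le\Delta')\le\alpha$ for $P\in\mathcal P(\Delta',\kappa,r)$. By Theorem 2(i), any $d$ with $h(\Delta,d)\le(1-\varepsilon)H$ has worst-case failure probability at least $1-\alpha-o(1)>\beta$. Since $h(\Delta,d)<\Delta$ for every $d$, this proves (ii).

For (i), put $d_0=H/(1-H/\Delta)$. Then $h(\Delta,d_0)=H$ and $d_0=O(\Delta)$. For each fixed $\varepsilon\in(0,1)$, it follows that
$$\limsup\frac{h(\Delta,(1-\varepsilon)d_0)}H<1<\liminf\frac{h(\Delta,(1+\varepsilon)d_0)}H.$$
The first inequality gives $d^*\ge(1-o(1))d_0$.

For the upper bound, let $d=\lceil(1+\varepsilon)d_0\rceil$. If $\log\log\Delta=o(L)$, Theorem 1 applies to every $\Delta'\in[\Delta,2\Delta]$.

In general, $d=O(\Delta)$, so the proof of Theorem 1 needs no truncation of $d$. The index $l$ chosen there then depends only on $K$ and $d$. Run Algorithm 2 with only this index for each $K$, and replace $\varpi(l)$ by $1$. The false alarm bound still holds, and the logarithm of the relevant threshold is at most $(1+o(1))L$. The proof of Theorem 1 then applies with $\lambda=L$. ∎

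## References

Barbier, J., Ko, J. and Rahman, A. A. (2024). A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.

Benaych-Georges, F., Bordenave, C. and Knowles, A. (2020). Spectral radii of sparse random matrices. *Ann. Inst. H. Poincaré Probab. Statist.* 56. arXiv:1704.02945.

El Alaoui, A., Krzakala, F. and Jordan, M. I. (2020). Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* 48.

Enikeeva, F. and Klopp, O. (2021). Change-point detection in dynamic networks with missing links. arXiv preprint.

Fan, Y., Liu, J., Lv, J. and Sun, A. (2025). MOSAIC: Minimax-optimal sparsity-adaptive inference for change points in dynamic networks. arXiv:2509.06303.

Gavish, M. and Donoho, D. L. (2017). Optimal shrinkage of singular values. *IEEE Trans. Inform. Theory* 63.

Ghoshdastidar, D., Gutzeit, M., Carpentier, A. and von Luxburg, U. (2020). Two-sample hypothesis testing for inhomogeneous random graphs. *Ann. Statist.* 48.

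Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51.

Jung, J. H., Chung, H. W. and Lee, J. O. (2020). Weak detection in the spiked Wigner model with general rank. arXiv:2001.05676.

Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* 44.

Lelarge, M. and Miolane, L. (2019). Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173.

Shabalin, A. A. and Nobel, A. B. (2013). Reconstruction of a low-rank matrix in the presence of Gaussian noise. *J. Multivariate Anal.* 118.

Turner, R., Ly, A. and Grünwald, P. (2021). Generic e-variables for exact sequential k-sample tests that allow for optional stopping. arXiv:2106.02693.

Xu, H., Dubey, P. and Yu, Y. (2021). Online network change point detection with missing values and temporal dependence. arXiv:2110.06450.

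Yu, Y., Madrid Padilla, O. H., Wang, D. and Rinaldo, A. (2021). Optimal network online change point localisation. arXiv:2101.05477.
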